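\documentclass[twocolumn]{jpsj3}
\usepackage{txfonts}
\title{Transfer Matrix Estimates for the Anderson Transition in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\inst{}

\abst{The most precise value of the critical exponent of the three-dimensional Anderson transition comes from the parallel transfer matrix method of Slevin and Ohtsuki. That method spends of order $L^7$ operations on each cube of side $L$. We show how to compute the same estimate of the smallest positive Lyapunov exponent, sample by sample, without multiplying transfer matrices. Suppose the site energies have a Lorentzian component of any fixed width, as in the Lloyd model. Outside an event of polynomially small probability, the mean cost is then $O((1+\Gamma)L^3\ln^{10}L)$, where $\Gamma$ is the usual finite size scaling quantity. For bounded $\Gamma$ this is, up to logarithms, the cost of generating the potential. The proof rests on a determinant inequality which shows that only $L\ln^3L$, rather than $L^2$, channels have to be retained. For the box distribution we obtain the weaker bound $O(L^6)$. The results are analytical, and no new numerical value of the exponent is reported.}

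\begin{document}
\maketitle

\section{Introduction}

Since the work of Pichard and Sarma\cite{pichard} and of MacKinnon and Kramer,\cite{mackinnon} the standard route to the critical exponent $\nu$ of the Anderson transition has been finite size scaling of the smallest positive Lyapunov exponent of a bar with cross section $L\times L$. In this way Slevin and Ohtsuki found the same exponent, within errors, for box, normal and Cauchy site energies.\cite{slevin14} They later replaced the long bar by an ensemble of cubes with randomised starting vectors, reached $L=64$, and obtained $\nu=1.572\pm0.003$.\cite{slevin18} We know of no more precise value.

Their method distributes the work but does not reduce it. Each cube takes of order $L^7$ operations. The same is true of the recursive Green's function method and its parallel version.\cite{mackinnon,drouvelis} Nested dissection,\cite{george} which is used in conductance calculations,\cite{kwant} solves a linear system on a cube in $O(L^6)$ operations. Fast matrix multiplication with exponent $\omega\ge2$ lowers this to $O(L^{2\omega})$. Linear scaling transport methods\cite{fan} work at finite energy resolution and do not give the Lyapunov exponent.

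Here we show that the estimate of Ref.~\citen{slevin18} can be computed in nearly linear time when the disorder has a Lorentzian component. In a clean medium, the number of channels connecting separated regions of size $L$ grows essentially as $L^2$,\cite{engquist} which limits low rank methods. We prove that the disorder reduces this number to $L$ times a power of $\ln L$, even when very small transmission amplitudes are counted. We then give an algorithm whose cost is governed by the cube of this number.

Several ingredients come from earlier work. Exact averaging over Cauchy disorder is due to Lloyd,\cite{lloyd} and exponential gauge factors are familiar from Refs.~\citen{combes} and \citen{hatano}. The closest precedent for our Lemma~2 is in a recent preprint on two-dimensional localisation.\cite{openai} There it is shown that closing an absorbing port with a Cauchy potential does not increase the mean of a quadratic energy of the scattering matrix. We need a determinant in place of that quadratic form, because the latter is insensitive to weakly transmitting channels. Compression of local solution spaces underlies hierarchical matrices\cite{bebendorf} and spectral generalised finite elements.\cite{babuska,ma} The merging of small subspaces that nearly contain one target vector was used for spin chains in Ref.~\citen{arad}.

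\section{Model and Method}

\subsection{The Anderson Model}

Let $\Lambda=\{1,\dots,n\}\times(\mathbb Z/L\mathbb Z)^2$ with $L\ge3$. The Hamiltonian is
\begin{equation}
H=\sum_a E_a|a\rangle\langle a|-\sum_{a\sim a'}\bigl(|a\rangle\langle a'|+|a'\rangle\langle a|\bigr),
\end{equation}
where the second sum runs over nearest neighbour bonds. The $E_a$ are independent and have a common bounded density $p$, with $\langle|E_a|^s\rangle<\infty$ for some $s>0$. Angular brackets around a random variable denote its mean. The energy $E$ is any real number.

We say that the disorder has a \emph{Lorentzian component} if
\begin{equation}\label{lor}
E_a=E'_a+b\chi_a,\qquad b>0,
\end{equation}
where the $\chi_a$ have density $1/[\pi(1+\chi^2)]$ and are independent of each other and of the $E'_a$. One example is the Cauchy (Lloyd) model, for which Ref.~\citen{slevin14} found a transition at $b\approx4.27$ when $E=0$. Another is the box distribution broadened by an arbitrarily narrow Lorentzian.

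We use the notation
\begin{equation}
N=L^2,\qquad \Omega=(n+L)L^2,\qquad \ell=\ln\Omega .
\end{equation}
We fix an accuracy exponent $q\ge1$. Constants $C$ depend only on $q$, $E$, $\sup p$, $s$, $\langle|E_a|^s\rangle$ and, where Eq.~(\ref{lor}) is assumed, $b$. Norms are Euclidean or operator norms, $s_k(\cdot)$ is the $k$th largest singular value, and $1_D$ is the projection onto a set of sites $D$.

We count exact arithmetic operations. As usual, a product or a Cholesky, QR or singular value decomposition of dense matrices of order $k$ is counted as $O(k^3)$ operations.

\subsection{The Transfer Matrix Estimate}

Let $H_x$ be the restriction of $H$ to layer $x$, and put
\begin{equation}
M_x=\begin{pmatrix}H_x-E&1\\-1&0\end{pmatrix},\qquad
Q_0=\begin{pmatrix}O\\0\end{pmatrix}.
\end{equation}
Here $O$ is an $N\times N$ orthogonal matrix, whose last column we call $u$. The smallest positive Lyapunov exponent is\cite{furstenberg}
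\begin{equation}\label{gamma}
\gamma_N=\lim_{n\to\infty}\frac1n\langle\ln s_N(M_n\cdots M_1)\rangle ,
\end{equation}
and the quantity used in finite size scaling is $\Gamma=\gamma_NL$. Define $\lambda_n$ by the QR factorisation
\begin{equation}
M_n\cdots M_1Q_0=QR,\qquad \lambda_n=\ln R_{NN},
\end{equation}
in which $R$ has positive diagonal.

In Ref.~\citen{slevin18}, one takes $O=1$, uses the first $n_0$ layers to randomise $Q_0$, and uses the next $L_x$ layers for measurement. Triangular factors multiply, so the resulting estimate is
\begin{equation}\label{est}
\tilde\gamma_N=(\lambda_{n_0+L_x}-\lambda_{n_0})/L_x .
\end{equation}
It is therefore enough to compute $\lambda_n$. We write $\lambda_n^+=\max(\lambda_n,0)$.

\medskip\noindent\textbf{Theorem.}
{\itshape There is an event, determined by the site energies and of probability at least $1-C\Omega^{-q}$, on which the following holds for every $O$. The algorithm of Sect.~\ref{alg} returns $\lambda_n$ with error at most $\Omega^{-q}$ after at most
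\begin{equation}\label{passes}
C\min\{1+\lambda_n^+/\ell,\ n\}
\end{equation}
passes, and

(a) each pass takes at most $C\Omega L^3$ operations;

(b) if the disorder has a Lorentzian component, each pass takes at most $C\Omega\ell^{10}$ operations.

In addition, if $u$ is uniformly distributed on the unit sphere and independent of the site energies, then
\begin{equation}\label{mean}
\langle\lambda_n^+\rangle\le n\gamma_N+C\ln L .
\end{equation}}

Take cubes, with $L_x=L$ and $n_0=O(L)$, and assume Eq.~(\ref{lor}). For a random $u$, the mean number of operations spent on Eq.~(\ref{est}) on the event in the theorem is
\begin{equation}\label{main}
O\bigl((1+\Gamma/\ln L)\,L^3\ln^{10}L\bigr).
\end{equation}
For any $O$, including $O=1$, the cost is $O(L^3\ln^{10}L)$ when the two values of $\lambda$ are $O(\ln L)$. Whatever these values are, it is $O(L^4\ln^{10}L)$.

\subsection{Reduction to One Linear System}

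Let $P_n$ be the projection onto the last layer, and put
\begin{equation}
A=H-E-\mathrm iP_n .
\end{equation}
We regard $u$ as a vector supported on the first layer. Almost surely $G=(H-E)^{-1}$ exists, and we write $G_{xx'}$ for its block between layers $x$ and $x'$.

\medskip\noindent\textbf{Lemma 1.}
{\itshape Almost surely,
\begin{equation}\label{red}
e^{-\lambda_n}=\|(1-\mathrm iG_{nn})^{-1}G_{n1}u\|=\|P_nA^{-1}u\| .
\end{equation}}

\noindent\emph{Proof.}
Set $\Psi_0=0$, $\Psi_1=O$ and $\Psi_{x+1}=(H_x-E)\Psi_x-\Psi_{x-1}$. The two blocks of $M_n\cdots M_1Q_0$ are then $\Psi_{n+1}$ and $-\Psi_n$. Applying $H-E$ to $(\Psi_1,\dots,\Psi_n)$ gives $\Psi_{n+1}$ on layer $n$ and zero elsewhere. Hence
\begin{equation}\label{psi}
O=G_{1n}\Psi_{n+1},\qquad \Psi_n=G_{nn}\Psi_{n+1}.
\end{equation}
Thus $R^TR=\Psi_{n+1}^T(1+G_{nn}^2)\Psi_{n+1}$, and
\begin{equation}
(R^TR)^{-1}=O^TG_{1n}(1+G_{nn}^2)^{-1}G_{n1}O .
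\end{equation}
Since $R$ is upper triangular, the $(N,N)$ entry on the left is $R_{NN}^{-2}$. This gives the first equality. The second follows by applying $P_n$ to $A^{-1}u=Gu+\mathrm iGP_nA^{-1}u$. \hfill$\square$

\medskip
All principal minors of $A$ are almost surely nonzero. Lemma~1 and nested dissection\cite{george} therefore already give Eq.~(\ref{est}) exactly in $O(L^6)$ operations per cube, for every $p$ considered here.

\subsection{Hierarchical Method}\label{alg}

Let $J$ be the least integer with $2^J\ge L$. For $0\le j\le J$, cut each coordinate range into consecutive intervals of length $r=2^j$, the last of which may be shorter. Products of these intervals are the \emph{cells} of level $j$. There are at most $18\Omega/r^3$ of them. For $j\ge1$, each is the union of at most eight \emph{children} of level $j-1$. The cells of level $J$ form a chain of slabs.

Distances are measured in the maximum norm, periodically in the transverse directions. For a cell $c$ of level $j\ge1$, let $c^+$ be the union of the cells of level $j-1$ within distance $2^j$ of $c$. The parameters of the method are
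\begin{equation}
K=\Omega^\kappa,\qquad \epsilon_j=K^{3(j-J)-2},
\end{equation}
where $\kappa=\max\{2q+6,(q+1)/s\}$.

A \emph{pass} takes a unit vector $f$ and returns an approximate solution of $Aw=f$. It assigns to each cell $c$ a space $Y_c$ of vectors supported in $c$. At level $0$, $Y_c$ is the one-dimensional space of the site. For $j=1,\dots,J$ and each cell $c$ of level $j$, proceed as follows.

(i) Let $Z_c$ be the direct sum of the $Y_{c'}$ over cells $c'$ of level $j-1$ within distance $1$ of $c^+$. Give $Z_c\oplus\mathbb C$ the norm
\begin{equation}\label{norm}
\|(w,t)\|_c^2=\frac{\|w\|^2}{K^2}+|t|^2+\frac{\|1_{c^+}(Aw-tf)\|^2}{K^2\epsilon_{j-1}^2}.
\end{equation}

(ii) Find the singular value decomposition of the map $(w,t)\mapsto1_cw$, using the norm (\ref{norm}) on its domain. Let $Y_c$ be the span of the left singular vectors whose singular values exceed
\begin{equation}
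\theta_j=2K^2\epsilon_{j-1}.
\end{equation}

Write $Y^j$ for the direct sum of the spaces of level $j$. The pass returns the vector $w\in Y^J$ that minimises $\|Aw-f\|$.

Passes are combined by iterative refinement. Start from $\psi^{(0)}=0$, and let $f_h=u-A\psi^{(h)}$. If
\begin{equation}\label{stop}
K\|f_h\|\le\tfrac12\Omega^{-q}\|P_n\psi^{(h)}\|,
\end{equation}
stop and output $-\ln\|P_n\psi^{(h)}\|$. Otherwise apply a pass to $f_h/\|f_h\|$, obtaining $w$, and set $\psi^{(h+1)}=\psi^{(h)}+\|f_h\|w$.

\section{Counting the Channels}

\subsection{A Determinant Inequality}

Let $D\subset\Lambda$, and let $H_D$ be the restriction of $H$ to $D$. Let $y>0$ and $\varphi$ be non-random real functions on $D$, regarded as diagonal matrices. Define
\begin{align}
B&=y^{-1/2}(H_D-E)y^{-1/2},\\
S&=(B+\mathrm i)(B-\mathrm i)^{-1}\nonumber\\
 &=1+2\mathrm iy^{1/2}(H_D-E-\mathrm iy)^{-1}y^{1/2},\label{S}\\
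T&=e^{\varphi}Se^{-\varphi}.
\end{align}
The unitary matrix $S$ describes scattering when a lead of strength $y_a$ is attached to each site $a$. Since $|\det T|=1$,
\begin{equation}\label{U}
U\equiv\ln\det\frac{1+T^\dagger T}{2}=\sum_k\ln\cosh\bigl(\ln s_k(T)\bigr).
\end{equation}
Every term of this sum is non-negative.

\medskip\noindent\textbf{Lemma 2.}
{\itshape Assume Eq.~(\ref{lor}), and suppose that $|\varphi_a-\varphi_{a'}|\le1$ on every bond of $D$. Then
\begin{equation}\label{ohm}
\langle U\rangle\le\Bigl(\frac2b+\frac4{b^2}\Bigr)\sum_{a\sim a'\ \mathrm{in}\ D}(\varphi_a-\varphi_{a'})^2 .
\end{equation}}

The bound does not depend on $y$, so the leads may be arbitrarily weak.

\medskip\noindent\emph{Proof.}
We condition on the $E'_a$ throughout.

\emph{Step 1: a real determinant.} Since $S(B-\mathrm i)=B+\mathrm i$,
\begin{equation}
(B+\mathrm i)(e^{2\varphi}+S^\dagger e^{2\varphi}S)(B-\mathrm i)=2(e^{2\varphi}+Be^{2\varphi}B).
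\end{equation}
Put $B_\varphi=e^\varphi Be^{-\varphi}$. Taking determinants gives
\begin{equation}\label{ratio}
e^U=\frac{\det(1+B_\varphi^TB_\varphi)}{\det(1+B^2)}=\frac{\det\mathcal M_\varphi}{\det\mathcal M_0},
\end{equation}
where
\begin{equation}
\mathcal M_\varphi=\begin{pmatrix}ye^{2\varphi}&H_D-E\\-(H_D-E)&ye^{-2\varphi}\end{pmatrix}.
\end{equation}
The second equality holds because block elimination gives $\det\mathcal M_\varphi=(\det y)^2\det(1+B_\varphi^TB_\varphi)$. This determinant is at least $(\det y)^2$ and is a polynomial in the $\chi_a$, so its logarithm is integrable.

\emph{Step 2: dependence on one site.} Fix a site $a$. Let $\mathcal M'$ be $\mathcal M_\varphi$ with the two rows and columns of $a$ deleted, and let $v$ be the column of hopping elements between $a$ and the other sites. Define the $2\times2$ matrices
\begin{gather}
g=(1\otimes v^T)\mathcal M'^{-1}(1\otimes v),\\
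\sigma=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\tau=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{gather}
The symmetric part of $\mathcal M'$ is positive definite, and hence so is that of its inverse. Thus $g_{11},g_{22}\ge0$. Because $H_D$ is real symmetric, conjugation by $\tau\otimes1$ transposes $\mathcal M'$. Thus $g_{21}=-g_{12}$.

Eliminating the other sites adds $\sigma^Tg\sigma$ to the $2\times2$ block of $a$. It follows that
\begin{equation}\label{site}
\frac{\det\mathcal M_\varphi}{\det\mathcal M'}=(\xi+b\chi_a)^2+(y_a+\alpha)(y_a+\beta),
\end{equation}
where $\xi=E'_a-E+g_{12}$, $\alpha=e^{-2\varphi_a}g_{22}$ and $\beta=e^{2\varphi_a}g_{11}$. None of $\xi$, $\alpha$, $\beta$ and $\mathcal M'$ depends on $\chi_a$ or $y_a$. If $\varphi$ vanishes identically, then $\mathcal M'$ commutes with $\sigma\otimes1$, and so $\alpha=\beta$.

\emph{Step 3: averaging.} For $\rho\ge0$, the Poisson formula gives
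\begin{equation}
\bigl\langle\ln[(\xi+b\chi_a)^2+\rho^2]\bigr\rangle_{\chi_a}=\ln[\xi^2+(\rho+b)^2].
\end{equation}
Take $\rho^2=(y_a+\alpha)(y_a+\beta)$. The inequality of arithmetic and geometric means gives
\begin{equation}
(\rho+b)^2\le(y_a+b+\alpha)(y_a+b+\beta),
\end{equation}
with equality when $\alpha=\beta$.

The average of $\ln\det\mathcal M_\varphi$ over $\chi_a$ is therefore at most its value after the replacements $\chi_a\to0$ and $y_a\to y_a+b$. For $\ln\det\mathcal M_0$ the two are equal. We treat the sites one after another and use Eq.~(\ref{ratio}). This shows that $\langle U\rangle$ is at most the value of $U$ with all $\chi_a=0$ and with $y+b$ in place of $y$.

\emph{Step 4: the remaining estimate.} After these replacements, $|B_{aa'}|\le1/b$ on each bond. Let $\Delta=B_\varphi-B$, which has nonzero entries only on bonds. Concavity of $\ln\det$ gives
\begin{align}
U&\le\operatorname{tr}\bigl[(1+B^2)^{-1}(B\Delta+\Delta^TB+\Delta^T\Delta)\bigr]\nonumber\\
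&\le\operatorname{tr}\bigl[B(1+B^2)^{-1}(\Delta+\Delta^T)\bigr]+\operatorname{tr}\Delta^T\Delta .
\end{align}
The entries of $B(1+B^2)^{-1}$ have modulus at most $1/2$. A bond with $\varphi_a-\varphi_{a'}=d$ therefore contributes at most
\begin{equation}
\frac{2(\cosh d-1)}{b}+\frac{(e^d-1)^2+(e^{-d}-1)^2}{b^2}.
\end{equation}
For $|d|\le1$ this is at most $(2/b+4/b^2)d^2$. \hfill$\square$

\subsection{Channels Entering a Cell}\label{ranks}

For sets of sites $D$ and $D'$, write $A_{D,D'}$ for the corresponding block of $A$, and put $\mathcal G_D=(A_{D,D})^{-1}$. For a cell $c$ of level $j\ge1$, define
\begin{equation}
F_c=1_c\,\mathcal G_{c^+}A_{c^+,\Lambda\setminus c^+}.
\end{equation}
Up to sign, this matrix takes the values outside $c^+$ of a vector with $Aw=0$ on $c^+$ to its values on $c$. Let $k_c$ be the number of singular values of $F_c$ greater than $\epsilon_0$. At level $0$, or if $c^+=\Lambda$, put $k_c=0$. The set $c^+$ has $O(r^2)$ boundary sites, where $r=2^j$, so always
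\begin{equation}\label{trivial}
k_c\le Cr^2 .
\end{equation}

To improve this we surround $c$ by independent shells. Set
\begin{equation}
m=\lceil(q+1)\ell\rceil,\qquad \eta=\frac{\epsilon_0}{6K^7},\qquad \Phi=2\ln\frac1\eta ,
\end{equation}
so that $m\Phi\le C\ell^3$. For each cell with $r\ge8m\Phi$ and $c^+\ne\Lambda$, let $\delta=\lfloor r/m\rfloor$ and define
\begin{align}
I_\mu&=\{a:\operatorname{dist}(a,c)\le\mu\delta\}, &&0\le\mu\le m,\\
D_\mu&=I_\mu\setminus I_{\mu-1}, &&1\le\mu\le m .
\end{align}
All these sets lie in $c^+$.

Let $\mathcal E$ be the event that $\|A\|\le K$ and that $\|\mathcal G_D\|\le K$ whenever $D$ is $\Lambda$ or one of the sets $c^+$, $I_\mu$, $D_\mu$. There are at most $C\Omega^2$ such sets.

\medskip\noindent\textbf{Lemma 3.}
{\itshape The event $\mathcal E$ has probability at least $1-C\Omega^{-q}$. If Eq.~(\ref{lor}) holds, then on $\mathcal E$, apart from a further event of probability at most $C\Omega^{-q}$, every cell satisfies
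\begin{equation}\label{rank}
k_c\le Cr\ell^3 .
\end{equation}}

\noindent\emph{Proof.}
\emph{Step 1: the event $\mathcal E$.} The moment assumption gives $\Pr(\|A\|>K)\le C\Omega K^{-s}$. Suppose a unit vector $w$ satisfies $\|A_{D,D}w\|\le1/K$. The imaginary part of $w^\dagger A_{D,D}w$ shows that $\|P_nw\|^2\le1/K$. Hence $\|(H_D-E)w\|\le2K^{-1/2}$.

Wegner's estimate\cite{wegner} states that $H_D$ has an eigenvalue within $\varepsilon$ of $E$ with probability at most $C|D|\varepsilon$. So $\mathcal E$ fails with probability at most
\begin{equation}
C\Omega K^{-s}+C\Omega^3K^{-1/2}\le C\Omega^{-q}.
\end{equation}

\emph{Step 2: factorisation through a shell.} If $r<8m\Phi$, Eq.~(\ref{rank}) follows from Eq.~(\ref{trivial}). We may therefore consider a cell with shells. Fix $\mu$, and abbreviate $I=I_{\mu-1}$, $D=D_\mu$ and $X=\Lambda\setminus I_\mu$.

Extend a unit vector $z$ on $\Lambda\setminus c^+$ to the vector $w$ with $Aw=0$ on $c^+$. Then $1_cw=-F_cz$, and on $\mathcal E$ we have $\|w\|\le2K^2$. No bond joins $I$ to $X$. Solving $Aw=0$ on $I_\mu$ and eliminating $D$ gives
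\begin{equation}
1_Iw=(\mathcal G_{I_\mu})_{I,I}\,A_{I,D}\,\mathcal G_D\,A_{D,X}\,1_Xw .
\end{equation}
Let ``in'' and ``out'' denote the parts of $D$ at distances $(\mu-1)\delta+1$ and $\mu\delta$ from $c$. Only the first is coupled to $I$, and only the second to $X$. Thus, for every $k$,
\begin{equation}\label{factor}
s_k(F_c)\le2K^5s_k(1_{\rm in}\mathcal G_D1_{\rm out}).
\end{equation}

\emph{Step 3: comparison with $T$.} On $D$ take $y=\eta+P_n$ and
\begin{equation}
\varphi_a=2\Phi\,\frac{\mu\delta-\operatorname{dist}(a,c)}{\delta-1}.
\end{equation}
This function equals $2\Phi$ on ``in'' and $0$ on ``out''. It changes by at most $2\Phi/(\delta-1)\le1$ along a bond. Let $T_\mu$ and $U_\mu$ be the corresponding quantities of Lemma~2.

Put $\mathcal G^\eta=(A_{D,D}-\mathrm i\eta)^{-1}$. On $\mathcal E$, the resolvent identity gives $\|\mathcal G^\eta-\mathcal G_D\|\le2\eta K^2$. By Eq.~(\ref{S}),
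\begin{equation}
1_{\rm in}\mathcal G^\eta1_{\rm out}=\frac{e^{-2\Phi}}{2\mathrm i}\,y^{-1/2}1_{\rm in}T_\mu1_{\rm out}\,y^{-1/2}.
\end{equation}
Suppose that $s_k(T_\mu)\le e^\Phi$. Since $y\ge\eta$ and $e^{-\Phi}=\eta^2$, Eq.~(\ref{factor}) gives
\begin{equation}
s_k(F_c)\le2K^5(\eta/2+2\eta K^2)\le\epsilon_0 .
\end{equation}
Each singular value of $T_\mu$ above $e^\Phi$ contributes at least $\ln\cosh\Phi\ge\Phi/2$ to Eq.~(\ref{U}). Therefore, on $\mathcal E$,
\begin{equation}\label{min}
k_c\le\frac2\Phi\min_{1\le\mu\le m}U_\mu .
\end{equation}

\emph{Step 4: independence.} A shell contains at most $Cr^2\delta$ bonds. By Lemma~2,
\begin{equation}
\langle U_\mu\rangle\le Cr^2\Phi^2/\delta\le C_1rm\Phi^2
\end{equation}
for a constant $C_1$. Markov's inequality shows that $U_\mu>eC_1rm\Phi^2$ has probability at most $1/e$. The shells are disjoint, so the $U_\mu$ are independent. All of them exceed this value with probability at most $e^{-m}\le\Omega^{-q-1}$. There are at most $C\Omega$ cells in total. Hence, outside an event of probability $C\Omega^{-q}$, Eq.~(\ref{min}) gives $k_c\le Crm\Phi\le Cr\ell^3$ for all of them. \hfill$\square$

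\section{Accuracy and Cost Analysis}

\subsection{A Single Pass}

\noindent\textbf{Lemma 4.}
{\itshape On $\mathcal E$, a pass applied to any unit vector $f$ returns a vector $w$ with $\|Aw-f\|\le1/K$. It can be carried out in at most
\begin{equation}\label{cost}
C\sum_c(1+k_c)^3
\end{equation}
operations, where the sum is over the cells of all levels.}

\medskip\noindent\emph{Proof.}
\emph{Step 1: accuracy.} Let $\psi=A^{-1}f$, so that $\|\psi\|\le K$. We show by induction that $\operatorname{dist}(\psi,Y^j)\le\epsilon_j$. This is clear for $j=0$.

Let $\psi'$ be the orthogonal projection of $\psi$ onto $Y^{j-1}$. For a cell $c$ of level $j$, let $w$ be the component of $\psi'$ in $Z_c$. It agrees with $\psi'$ within distance $1$ of $c^+$. Hence
\begin{equation}
\|1_{c^+}(Aw-f)\|\le\|A(\psi'-\psi)\|\le K\epsilon_{j-1},
\end{equation}
and so $\|(w,1)\|_c\le\sqrt3$. By the choice of $Y_c$, the vector $1_c\psi'=1_cw$ lies within $\sqrt3\,\theta_j$ of $Y_c$. There are at most $\Omega$ cells of level $j$, so
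\begin{equation}
\operatorname{dist}(\psi,Y^j)\le\epsilon_{j-1}+\sqrt{3\Omega}\,\theta_j\le K^3\epsilon_{j-1}=\epsilon_j .
\end{equation}
The final minimiser therefore has residual at most $K\epsilon_J=1/K$.

\emph{Step 2: dimensions.} Suppose $\|(w,t)\|_c\le1$, and let $z=1_{c^+}(Aw-tf)$. Then
\begin{equation}
1_cw=t\,1_c\mathcal G_{c^+}1_{c^+}f+1_c\mathcal G_{c^+}z-F_c1_{\Lambda\setminus c^+}w .
\end{equation}
The first term is a map of rank at most one. The second has norm at most $K^2\epsilon_{j-1}$. The third differs from a map of rank at most $k_c$ by at most $K\epsilon_0$. So $(w,t)\mapsto1_cw$ is within $\theta_j$ of a map of rank at most $k_c+1$, and
\begin{equation}\label{dim}
\dim Y_c\le k_c+1 .
\end{equation}

\emph{Step 3: operations.} Basis vectors are never written out on the lattice. Instead, two matrices are stored for each cell. The first expresses an orthonormal basis of $Y_c$ in the bases of the children of $c$. The second represents the Hermitian form
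\begin{equation}
\mathcal Q_c(w,t)=\|1_c(Aw-tf)\|^2,\qquad w\in Y^j .
\end{equation}
This form involves only $t$ and the coordinates of $w$ in cells within distance $1$ of $c$. At level $0$ it is read off from $A$ and $f$.

At level $j$, the last numerator in Eq.~(\ref{norm}) is the sum of $\mathcal Q_{c'}$ over the cells $c'\subset c^+$ of level $j-1$. One Cholesky factorisation and one singular value decomposition then give $Y_c$. Once all spaces of level $j$ are known, $\mathcal Q_c$ is found by adding the forms of the children of $c$ and changing to the new bases.

Each of these steps involves a bounded number of cells, and each cell takes part in a bounded number of steps. By Eq.~(\ref{dim}), their total cost is bounded by Eq.~(\ref{cost}).

At level $J$ we minimise $\sum_c\mathcal Q_c(w,1)$. The normal equations are positive definite and block pentadiagonal along the chain of slabs. Block Cholesky elimination solves them within the same bound. Finally, the stored changes of basis convert the minimiser to lattice coordinates in $C\sum_c(1+k_c)^2$ operations. \hfill$\square$

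\medskip
Level $j$ has at most $18\Omega/r^3$ cells. With Eq.~(\ref{trivial}), it contributes at most $C\Omega r^3$ to Eq.~(\ref{cost}). Summing over $r=2^j<2L$ proves part (a) of the theorem. With Eq.~(\ref{rank}), it contributes at most $C\Omega\ell^9$. There are $O(\ell)$ levels, which proves part (b).

\subsection{The Number of Passes}

On $\mathcal E$, Lemma~4 gives $\|f_h\|\le K^{-h}$. We also have $\|\psi^{(h)}-A^{-1}u\|\le K\|f_h\|$. When Eq.~(\ref{stop}) holds, Lemma~1 therefore gives
\begin{equation}
\left|\frac{e^{-\lambda_n}}{\|P_n\psi^{(h)}\|}-1\right|\le\tfrac12\Omega^{-q}.
\end{equation}
Thus the output is within $\Omega^{-q}$ of $\lambda_n$.

If $K^{1-h}\le\Omega^{-q}e^{-\lambda_n}/4$, then $\|P_n\psi^{(h)}\|\ge e^{-\lambda_n}/2$ and Eq.~(\ref{stop}) holds. This happens after at most $C(1+\lambda_n^+/\ell)$ passes. On $\mathcal E$ we also have
\begin{equation}
\lambda_n\le\sum_{x=1}^n\ln\|M_x\|\le n\ln(K+1)\le Cn\ell .
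\end{equation}
This proves Eq.~(\ref{passes}). Forming a residual and testing Eq.~(\ref{stop}) adds only $O(\Omega)$ operations to each pass.

It remains to prove Eq.~(\ref{mean}). We use the a priori fractional moment bound:\cite{aizenman} for independent site energies with bounded density, each entry of $G$ satisfies $\langle|G(a,a')|^{1/2}\rangle\le C$, uniformly in the domain. Summing over the $N^2$ entries of a block and applying Jensen's inequality gives
\begin{equation}\label{block}
\langle\ln(1+\|G_{xx'}\|)\rangle\le C\ln L
\end{equation}
for bars of any length.

Let $g_n$ be the block $G_{n1}$ of a bar of length $n$, and put $\zeta_n=\langle\ln\|g_n\|\rangle$. Cut a bar of length $n+n'$ after layer $n$. Two applications of the resolvent identity give
\begin{equation}
g_{n+n'}=g'_{n'}(1+G_{n,n+1})\,g_n ,
\end{equation}
where $g'_{n'}$ belongs to the second piece and $G$ to the whole bar. By Eq.~(\ref{block}), $\zeta_{n+n'}\le\zeta_n+\zeta_{n'}+C\ln L$. Hence $\zeta_{kn}\le k(\zeta_n+C\ln L)$ for every $k$.

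On the other hand, Eq.~(\ref{psi}) gives
\begin{equation}
\|g_n\|^{-1}=s_N(\Psi_{n+1})\le s_N(M_n\cdots M_1).
\end{equation}
We apply this at length $kn$, divide its mean logarithm by $k$, and let $k\to\infty$. By Eq.~(\ref{gamma}),
\begin{equation}\label{zeta}
-\zeta_n\le n\gamma_N+C\ln L .
\end{equation}

Let $v$ be a leading right singular vector of $g_n$. Lemma~1 implies
\begin{equation}
e^{-\lambda_n}\ge\frac{\|g_n\|\,|v^Tu|}{1+\|G_{nn}\|},
\end{equation}
and therefore
\begin{equation}
\lambda_n^+\le\ln\frac{1+\|g_n\|}{\|g_n\|}+\ln(1+\|G_{nn}\|)-\ln|v^Tu| .
\end{equation}
For an independent uniform unit vector $u$, the last term has mean at most $C\ln L$. Equations~(\ref{block}) and (\ref{zeta}) bound the means of the other two. This proves Eq.~(\ref{mean}) and completes the proof of the theorem.

\section{Discussion}

The estimate used by Slevin and Ohtsuki is determined by two sparse linear systems. For disorder with a Lorentzian component, we have reduced its mean cost per cube from order $L^7$ to
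\begin{equation}
O\bigl((1+\Gamma)\,L^3\ln^{10}L\bigr).
\end{equation}
Scaling analyses use data with $\Gamma$ of order one, the critical value being $\Gamma_c\approx1.74$.\cite{slevin18} In that range the saving is, up to logarithms, a factor $L^4$ over the transfer matrix method and $L^3$ over ordinary nested dissection.

For a given sample and starting matrix, the number computed is the one that the transfer matrix method would give. The choice of $n_0$ and the statistical analysis are thus the same as in Ref.~\citen{slevin18}. Samples can still be treated in parallel, and so can the cells of one level within a sample.

The result has three limitations.

First, we have not implemented the method and give no new value of $\nu$. The bounds are asymptotic and do not tell us the size at which the method becomes faster in practice.

Second, the count refers to exact arithmetic. The thresholds in a pass are only $\exp[-O(\ell^2)]$, rather than exponentially small in $L$, but we have not analysed round-off.

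Third, we have not proved Eq.~(\ref{rank}) for the pure box distribution simulated in Ref.~\citen{slevin18}. For that model the proved improvement is from $L^7$ to $L^6$, by Lemma~1 and nested dissection. The hierarchical method remains correct there, and by Lemma~4 a pass is nearly linear for any sample that satisfies Eq.~(\ref{rank}). For the purpose of estimating $\nu$, the evidence for universality in Ref.~\citen{slevin14} supports using the Lloyd model instead, although its corrections to scaling decay more slowly.

The proof has two direct extensions. In part (b) we may condition on the $E'_a$ throughout, so they can have arbitrary spatial correlations, provided they have a uniformly bounded moment of positive order. In dimension $d\ge4$, a shell has $O(r^{d-1}\delta)$ bonds, and the same argument gives $k_c\le Cr^{d-2}\ell^3$. A pass on a hypercube then costs $L^{3d-6}$ up to logarithms, compared with $L^{3d-2}$ for the transfer matrix method. The proof of Lemma~2 uses the reality of $H$, and we make no claim for the other symmetry classes.

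\end{document}
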